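\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vt}{\tilde{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title[Simplicial reflexive polytopes with $3d-1$ vertices]
{Simplicial reflexive polytopes with $3d-1$ vertices:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nill and \O bro classified the $d$-dimensional simplicial reflexive polytopes with $3d-1$ vertices, or equivalently the $\Q$-factorial Gorenstein toric Fano $d$-folds with Picard number $2d-1$. We give a short proof of their theorem that starts from the definitions. It rests on one lemma: if $d$ vertices lie in the linear hyperplane parallel to a facet, then every lattice point of the polytope on the next level below lies in a plane containing two of these vertices and two vertices of the facet. The lemma needs no assumption on the lattice points of the facet, so singular and nonsingular varieties are treated together. No earlier classification is used, not even that of reflexive polygons.
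\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary and self-contained proof of the main result of Nill and \O bro \cite{NO10}, stated below as Theorem \ref{main}. We begin with the definitions and with the polytopes that occur in it.

\subsection{Lattice polytopes and reflexive polytopes}
Let $N\cong\Z^d$ be a lattice, $M$ its dual lattice, and $N_\R=N\otimes_\Z\R$. We regard the elements of $M$ as linear forms on $N_\R$. A \emph{lattice polytope} is a polytope $P\subseteq N_\R$ whose vertex set $\V(P)$ is contained in $N$. Lattice polytopes are considered up to isomorphisms of lattices.

Suppose that the origin is an interior point of $P$. Then each facet $F$ determines a linear form $u_F$ that equals $1$ on $F$, and $P$ is cut out by the inequalities $u_F\le 1$. Following Batyrev \cite{Bat94}, one calls $P$ \emph{reflexive} if $u_F\in M$ for every facet $F$. The vertices of a reflexive polytope are primitive, because some $u_F$ takes the value $1$ on each of them. If all facets are simplices, then $P$ is \emph{simplicial}.

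\subsection{Low dimensions}
Let $b_1,b_2$ be a basis of a lattice of rank two. We need one hexagon and three pentagons:
\begin{align*}
V_2&=\conv(\pm b_1,\ \pm b_2,\ \pm(b_1-b_2)),\\
\Vt_2&=\conv(\pm b_1,\ b_2,\ \pm(b_1-b_2)),\\
E_1&=\conv(\pm b_1,\ b_2\pm b_1,\ -b_2),\\
E_2&=\conv(b_1,\ b_2,\ \pm(b_1-b_2),\ -b_1-b_2).
\end{align*}
Adding a third basis vector $b_3$, we obtain two bipyramids over the hexagon:
\[
Q_3=\conv(V_2,\ b_3,\ -b_3),\qquad Q_3'=\conv(V_2,\ b_3,\ b_1-b_3).
\]

\subsection{The main theorem}
A polytope $P$ \emph{splits} into $P_1,\dots,P_r$ if $N=N_1\oplus\dots\oplus N_r$, each $P_i$ is a lattice polytope in $(N_i)_\R$, and $P=\conv(P_1,\dots,P_r)$. Casagrande \cite{Cas06} proved that a simplicial reflexive $d$-polytope has at most $3d$ vertices, and that it splits into copies of $V_2$ when equality holds. The next case was settled in \cite{NO10}.

\begin{theorem}[Nill--\O bro]\label{main}
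Suppose that $P$ is a simplicial reflexive $d$-polytope with $d\ge3$ and $|\V(P)|=3d-1$.

For even $d$, the polytope $P$ splits into $(d-2)/2$ copies of $V_2$ and one of $\Vt_2$, $E_1$, $E_2$.

For odd $d$, it splits into $(d-3)/2$ copies of $V_2$ and one of $Q_3$, $Q_3'$.
\end{theorem}

\O bro \cite{Oeb08} had proved this for \emph{terminal} polytopes, whose only boundary lattice points are their vertices. Assarf, Joswig and Paffenholz \cite{AJP14} later classified the terminal polytopes with $3d-2$ vertices, and Assarf and Nill \cite{AN16} proved a splitting theorem for smooth Fano polytopes with $3d-k$ vertices. These results do not cover non-terminal polytopes, and we know of no proof of Theorem \ref{main} other than the original one.

That proof relies on the classification of simplicial reflexive polytopes with a centrally symmetric pair of facets \cite{Nil07}, on results about pairs of vertices \cite{Nil05}, on the list of reflexive polygons, and on two parts of the case analysis in \cite{Oeb08}. In two of its three cases it first finds a facet whose vertices form a lattice basis. The third and longest case requires a separate study of the dual polytope. All of this is replaced here by Lemma \ref{key}, which applies whether or not the vertices of the facet form a lattice basis.

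\subsection{Algebro-geometric interpretation}
The fan over the faces of a simplicial reflexive $d$-polytope $P$ defines a $\Q$-factorial Gorenstein toric Fano variety with Picard number $|\V(P)|-d$. Every such variety arises in this way, and splittings correspond to products. The hexagon $V_2$ gives the del Pezzo surface $S_3$ of degree six. Theorem \ref{main} thus says that a variety of this kind with Picard number $2d-1$ is the product of a power of $S_3$ with one of three surfaces or one of two threefolds. He and Nill \cite{HN26} have recently extended Casagrande's bound $2d$ on the Picard number to all Gorenstein toric Fano varieties.

\subsection{Organization of this paper}
Section 2 contains the known facts on neighboring facets that we need, followed by Lemma \ref{key}. In Section 3 a count of vertices leaves three cases. These are Parts I--III of the proof, in Sections 4--6.

The count is due to Casagrande \cite{Cas06} and \O bro \cite{Oeb08}, and it is also the starting point of \cite{NO10}. The new ingredients are the general form of Lemma \ref{key} and the change of facet in Part II that allows us to apply it. Everything we use is proved below, and references serve only to give credit.

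\section{Preliminary results}

\emph{In this section $P$ is any simplicial reflexive polytope of dimension $d\ge2$, and $F$ is a facet with vertices $e_1,\dots,e_d$.}

\subsection{Neighboring facets}
The vertices of $F$ form a basis of $N_\R$, though not necessarily of $N$.

\begin{definition}
We attach the following notation to $F$.
\begin{itemize}
\item The \emph{coordinates} $\lambda_i(x)$ of $x\in N_\R$ are defined by $x=\sum_i\lambda_i(x)e_i$. Their sum $u_F(x)$ is the \emph{level} of $x$.
\item The \emph{neighboring facet} $F_i$ opposite $e_i$ is the facet other than $F$ that contains all $e_j$ with $j\ne i$. Its remaining vertex is denoted by $v_i$.
\item We put $a_i=1-u_{F_i}(e_i)$. This is a positive integer, since $e_i\notin F_i$.
\end{itemize}
\end{definition}

Evaluating on $e_1,\dots,e_d$ gives the following formula from \cite{Oeb08}:
\begin{equation}\label{normal}
u_{F_i}=u_F-a_i\lambda_i,\qquad\text{and hence}\qquad a_i\lambda_i\in M.
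\end{equation}
The next lemma goes back to \cite[Section 2.3]{Deb03} and \cite[Lemma 5.5]{Nil05}.

\begin{lemma}\label{zero}
Let $x\in P\cap N$ have level $0$, and suppose $\lambda_i(x)<0$. Then $x\in F_i$ and $\lambda_i(x)=-1/a_i\ge-1$. If $x$ is a vertex, then $x=v_i$. In particular, every vertex of level $0$ is one of $v_1,\dots,v_d$.
\end{lemma}

\begin{proof}
The integer $u_{F_i}(x)=-a_i\lambda_i(x)$ is positive and at most $1$, so it equals $1$. The only vertex of $F_i$ outside $F$ is $v_i$. Finally, every nonzero point of level $0$ has a negative coordinate.
\end{proof}

All splittings of the lattice will come from the following observation.

\begin{lemma}\label{lattice}
If $a_i=1$ for all $i>r$, then
\[
N=\bigl(N\cap\lin(e_1,\dots,e_r)\bigr)\oplus\Z e_{r+1}\oplus\dots\oplus\Z e_d.
\]
If moreover $r\le1$, then $e_1,\dots,e_d$ is a basis of $N$.
\end{lemma}

\begin{proof}
By \eqref{normal} we have $\lambda_i\in M$ for $i>r$, which gives the decomposition. The second statement follows because $e_1$ is primitive.
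\end{proof}

\subsection{Full facets}
We call $F$ \emph{full} if $d$ vertices of $P$ have level $0$. In this case Lemma \ref{zero} shows that these vertices are $v_1,\dots,v_d$. They are therefore distinct, and the $i$-th coordinate is the only negative coordinate of $v_i$. Thus
\begin{equation}\label{full}
\lambda_i(v_i)=-\frac1{a_i},\qquad \lambda_j(v_i)\ge0\ \text{ for } j\ne i,\qquad \sum_{j\ne i}\lambda_j(v_i)=\frac1{a_i}.
\end{equation}

\begin{definition}
Let $F$ be full. Two distinct indices $i,j$ form a \emph{pair} of \emph{weight} $a\in\{1,2\}$ if
\[
a_i=a_j=a\qquad\text{and}\qquad v_i=-v_j=\frac{e_j-e_i}{a}.
\]
An index is \emph{paired} if it belongs to a pair. For every index $j$, paired or not, we put
\[
y_j=-e_j-v_j.
\]
\end{definition}

Each $y_j$ is a lattice point of level $-1$, possibly outside $P$. Different pairs are disjoint, since $v_i$ determines the partner of $i$. For a pair $\{i,j\}$ we have
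\begin{equation}\label{ys}
y_i=-e_j,\ \ y_j=-e_i\ \ \text{ in weight }1,\qquad y_i=y_j=-\frac{e_i+e_j}{2}\ \ \text{ in weight }2.
\end{equation}

Here is the lemma on which the proof rests.

\begin{lemma}\label{key}
Let $F$ be full. Then every lattice point $y\in P$ of level $-1$ equals $y_j$ for some paired index $j$. In particular, $y$ has no positive coordinate.
\end{lemma}

The closest earlier statement is \cite[Lemma 7]{Oeb08}: if $P$ is terminal and $F$ is full, then every vertex of level $-1$ is one of the $-e_i$. In \cite{NO10} this is used under the weaker hypothesis that all lattice points of $F$ are vertices. The idea of expanding $y$ in the vertices of a neighboring facet comes from the proof of \cite[Lemma 5]{Oeb08}, and it is also used in \cite{AN16}. Pairs of weight $1$ are the $2$-cycles of the map $\phi$ of \cite{AJP14,AN16}.

\begin{proof}
All the vertices $e_k$ and $v_k$ have nonnegative level, so no facet spanned by some of them contains $y$. In particular $u_{F_k}(y)\le0$ for all $k$, which by \eqref{normal} means
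\begin{equation}\label{lower}
a_k\lambda_k(y)\ge-1.
\end{equation}
Let $i$ be any index with $\lambda_i(y)<0$. As $a_i\lambda_i(y)$ is an integer, we get $\lambda_i(y)=-1/a_i=\lambda_i(v_i)$. Hence $u_{F_i}(y)=0$, and the expansion of $y$ in the basis $\V(F_i)$ is
\begin{equation}\label{expand}
y=v_i+\sum_{k\ne i}\bigl(\lambda_k(y)-\lambda_k(v_i)\bigr)e_k.
\end{equation}

\medskip
\noindent\textbf{Claim:} If $\lambda_i(y)<0$ and $\lambda_j(y)<\lambda_j(v_i)$, then $\lambda_i(v_j)>0$.

\begin{proof}[Proof of Claim]
We have $j\ne i$, because $\lambda_i(y)=\lambda_i(v_i)$. So if the claim fails, then $\lambda_i(v_j)=0$ by \eqref{full}. In that case $u_{F_i}(v_j)=0$, and $v_j$ has the same expansion in the bases $\V(F)$ and $\V(F_i)$. With respect to $F_i$, both $v_j$ and $y$ then have level $0$ and a negative $e_j$-coordinate. By Lemma \ref{zero}, applied to $F_i$, both lie on the neighboring facet of $F_i$ opposite $e_j$. This facet is spanned by $v_i$, $v_j$ and the $e_k$ with $k\ne i,j$, so it cannot contain $y$.
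\end{proof}

Since $y$ has level $-1$, we can fix $i$ with $\lambda_i(y)<0$. The coefficients of the $e_k$ in \eqref{expand} add up to $-1$. Let $j$ be any index whose coefficient is negative. The Claim gives $\lambda_i(v_j)>0$.

We also have $\lambda_j(v_i)>0$. Otherwise $\lambda_j(y)<\lambda_j(v_i)=0$ and $\lambda_i(y)<0<\lambda_i(v_j)$, contradicting the Claim with $i$ and $j$ interchanged. Now \eqref{full} and the integrality of $a_i\lambda_i$ and $a_j\lambda_j$ yield
\[
\frac1{a_i}\le\lambda_i(v_j)\le\frac1{a_j}\le\lambda_j(v_i)\le\frac1{a_i}.
\]
So equality holds throughout. Writing $a=a_i=a_j$, we obtain $v_i=-v_j=(e_j-e_i)/a$ from \eqref{full}.

In particular $v_i$ determines $j$, so only one coefficient in \eqref{expand} is negative. It is at least $-1$, by Lemma \ref{zero} applied to $F_i$. As the coefficients of the $e_k$ add up to $-1$, it follows that $y=v_i-e_j=y_j$. Finally, \eqref{lower} gives $1-a=a_j\lambda_j(y)\ge-1$. Thus $a\le2$, and $\{i,j\}$ is a pair. The last statement of the lemma follows from \eqref{ys}.
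\end{proof}

Call a pair $\{i,j\}$ \emph{hexagonal} if $y_i$ and $y_j$ are two distinct vertices of $P$. By \eqref{ys} such a pair has weight $1$, and
\[
\{e_i,e_j,v_i,v_j,y_i,y_j\}=\{\pm e_i,\ \pm e_j,\ \pm(e_i-e_j)\}
\]
is the vertex set of a copy of $V_2$ in the lattice $\Z e_i\oplus\Z e_j$.

\section{Outline of the proof of the main theorem}

Let $P$ be a simplicial reflexive $d$-polytope, and let $\nu_P$ be the sum of its vertices. For a facet $F$, let $h_F\le d$ be the number of vertices of level $0$, and put
\[
s_F=\sum_{v\in\V(P),\ u_F(v)<0}\bigl(-u_F(v)-1\bigr)\ \ge 0.
\]
There are $d$ vertices of level $1$ and $|\V(P)|-d-h_F$ vertices of negative level. Adding up all the levels gives
\begin{equation}\label{count}
u_F(\nu_P)+(d-h_F)+s_F=3d-|\V(P)|.
\end{equation}

\begin{remark}
Casagrande's theorem follows at once. Choosing $F$ with $u_F(\nu_P)\ge0$ shows that $|\V(P)|\le3d$. If equality holds, then $F$ is full and $d$ vertices have level $-1$. By Lemma \ref{key} every index lies in a hexagonal pair, and by Lemma \ref{lattice} the polytope splits into copies of $V_2$.
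\end{remark}

\emph{From now on we assume $d\ge3$ and $|\V(P)|=3d-1$.}
\medskip

If $u_F(\nu_P)\ge0$, then one of the three terms on the left of \eqref{count} is $1$ and the other two vanish. So $F$ has one of the following types, which we label as in \cite{NO10}.

\begin{center}
\begin{tabular}{|l|ccc|}
\hline
 & Type A & Type B & Type C\\
\hline
vertices of level $1$ & $d$ & $d$ & $d$\\
vertices of level $0$ & $d$ & $d-1$ & $d$\\
vertices of level $-1$ & $d-2$ & $d$ & $d-1$\\
vertices of level $-2$ & $1$ & $0$ & $0$\\
\hline
$u_F(\nu_P)$ & $0$ & $0$ & $1$\\
\hline
\end{tabular}
\end{center}
\medskip

If $\nu_P\ne0$, then $u_F(\nu_P)>0$ for some facet $F$, and this facet has type C. If $\nu_P=0$, then every facet has type A or B. Hence Propositions \ref{part1}, \ref{part2} and \ref{part3} cover all cases, and together they prove Theorem \ref{main}.

\section{Part I: $\nu_P\ne0$}

\begin{prop}\label{part1}
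Suppose $\nu_P\ne0$. If $d$ is odd, then $P$ splits into $Q_3'$ and $(d-3)/2$ copies of $V_2$. If $d$ is even, then $P$ splits into one of $\Vt_2$, $E_1$ and $(d-2)/2$ copies of $V_2$.
\end{prop}

\begin{proof}
Let $F$ be a facet of type C. It is full. By Lemma \ref{key} we can number its vertices so that the $d-1$ vertices of level $-1$ are $y_2,\dots,y_d$ and the indices $2,\dots,d$ are paired. Then
\[
\V(P)=\{e_1,\dots,e_d,\ v_1,\dots,v_d,\ y_2,\dots,y_d\},
\]
and every pair that does not contain $1$ is hexagonal.

Suppose first that $1$ is not paired. Then $\{2,\dots,d\}$ is a disjoint union of hexagonal pairs. So $d$ is odd, and $e_1,\dots,e_d$ is a lattice basis by Lemma \ref{lattice}. As $v_1$ has integer coordinates, \eqref{full} forces $v_1=e_k-e_1$ for some $k\ne1$. The vertices $e_1$, $v_1$ and the hexagon through $e_k$ span a copy of $Q_3'$, and $P$ splits into this copy and the other hexagons.

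Now suppose that $1$ is paired, say with $2$. Then $\{3,\dots,d\}$ is a disjoint union of hexagonal pairs, so $d$ is even. By Lemma \ref{lattice}, $P$ splits into the corresponding hexagons and the pentagon $\conv(e_1,e_2,\pm v_1,y_2)$, taken in the lattice $N'=N\cap\lin(e_1,e_2)$. The vectors $v_1,e_2$ form a basis of $N'$, since $v_1$ is primitive of level $0$ and $e_2$ has level $1$. If $\{1,2\}$ has weight $1$, the pentagon is $\Vt_2$ with $b_1=e_1$ and $b_2=e_2$. If it has weight $2$, the pentagon is $E_1$ with $b_1=v_1$ and $b_2=e_2-v_1$.
\end{proof}

\section{Part II: $\nu_P=0$ and some facet has type A}

\begin{prop}\label{part2}
Suppose that $\nu_P=0$ and that some facet has type A. Then $d$ is even, and $P$ splits into $E_2$ and $(d-2)/2$ copies of $V_2$.
\end{prop}

\begin{proof}
A facet of type A is full, and exactly one point of $P$ has level at most $-2$ with respect to it. We call this point the \emph{lowest vertex} for that facet.

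\medskip
\noindent\textbf{Claim 1:} For some facet of type A, the lowest vertex is the sum of two lattice points of $P$ of level $-1$.

\begin{proof}[Proof of Claim 1]
Take any facet $F$ of type A, with lowest vertex $z$. By Lemma \ref{key} we may assume that the vertices of level $-1$ are $y_3,\dots,y_d$. Since $e_k+v_k+y_k=0$ for all $k$, the equation $\nu_P=0$ reads
\[
z=y_1+y_2.
\]
If $y_1,y_2\in P$, we are done. Otherwise, say, $u_G(y_1)\ge2$ for some facet $G$. By \eqref{full} the point $-y_1=e_1+v_1$ has nonnegative coordinates with sum $1$, so it lies in $F\subseteq P$. Its level with respect to $G$ is at most $-2$. Hence $G$ has type A, and its lowest vertex is $e_1+v_1$. The vertices $e_1$ and $v_1$ differ from their sum, so $u_G(e_1)\ge-1$ and $u_G(v_1)\ge-1$. Both values must then equal $-1$, and $G$ is the required facet.
\end{proof}

Let $F$ now be a facet as in Claim 1, with lowest vertex $z$. By Lemma \ref{key} we have $z=y_j+y_l$, where $j$ and $l$ are paired indices and $y_j,y_l\in P$. Let $i$ be the partner of $j$. Since $y_j=v_i-e_j$, we can define
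\[
x=z+e_j=y_l+v_i.
\]
The next step is an instance of the addition of boundary lattice points in \cite[Proposition 4.1]{Nil05}.

\medskip
\noindent\textbf{Claim 2:} The point $x$ lies in $P$.

\begin{proof}[Proof of Claim 2]
Otherwise $u_G(x)\ge2$ for some facet $G$, which then contains all of $z$, $e_j$, $y_l$ and $v_i$. As $G$ is a simplex, the segment $[z,e_j]$ is a face of $G$. This face contains the midpoint $x/2$ of $y_l$ and $v_i$, so it contains $v_i$. But $v_i$ is a vertex different from $z$ and $e_j$.
\end{proof}

So $x$ is a lattice point of $P$ of level $-1$, and Lemma \ref{key} gives $\lambda_j(x)\le0$. As $\lambda_j(v_i)>0$, we get $\lambda_j(y_l)<0$. By \eqref{ys} this means $l\in\{i,j\}$. Since $z$ is primitive, $y_l\ne y_j$. Therefore $l=i$, the pair $\{i,j\}$ has weight $1$, and
\[
z=-e_i-e_j.
\]
Thus $e_i,e_j,v_i,v_j,z$ span a copy of $E_2$ in the lattice $\Z e_i\oplus\Z e_j$.

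The points $y_j=(z+v_i)/2$ and $y_i=(z+v_j)/2$ are not vertices. By Lemma \ref{key}, the $d-2$ vertices of level $-1$ must therefore be the points $y_k$ with $k\ne i,j$, and all these indices $k$ are paired. Hence they fall into hexagonal pairs. So $d$ is even, $e_1,\dots,e_d$ is a lattice basis by Lemma \ref{lattice}, and $P$ splits as stated.
\end{proof}

\section{Part III: all facets have type B}

In the remaining case $P$ turns out to be centrally symmetric. The result is therefore contained in \cite{Nil05,Nil07}, but a direct argument is short.

\begin{prop}\label{part3}
Suppose that all facets have type B. Then $d$ is odd, and $P$ splits into $Q_3$ and $(d-3)/2$ copies of $V_2$.
\end{prop}

\begin{proof}
We have $u_G(-v)\le1$ for every facet $G$ and every vertex $v$, so $P=-P$. Fix a facet $F$. The vertices of $P$ are then $\pm e_1,\dots,\pm e_d$ together with vertices $\pm w_1,\dots,\pm w_r$ of level $0$, where $d=2r+1$. Let $I_k=\{i:\lambda_i(w_k)\ne0\}$.

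If $i\in I_k$, then $v_i=\pm w_k$ and $\lambda_i(w_k)=\pm1/a_i$ by Lemma \ref{zero}. In particular the sets $I_k$ are disjoint. Moreover $-e_i$ is not a vertex of $F_i$, so $a_i-1=u_{F_i}(-e_i)\le0$, that is, $a_i=1$.

The nonzero coordinates of $w_k$ are thus $\pm1$, and their sum is $0$. So $I_1,\dots,I_r$ are disjoint nonempty sets of even size inside a set of size $2r+1$. Each of them must have exactly two elements. After renumbering, $w_k=e_{2k}-e_{2k+1}$ for all $k$, and $a_2=\dots=a_d=1$. By Lemma \ref{lattice}, $e_1,\dots,e_d$ is a lattice basis. Hence $P$ splits into the segment $[-e_1,e_1]$ and $r$ copies of $V_2$. The segment and one of the hexagons span a copy of $Q_3$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\end{document}
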